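\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Prob}[The]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\begin{center}
{\Large\bf The Realisation Problem in Higher-Page Hodge Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici, Stelzig and Ugarte characterised page-$r$-$\del\delbar$-manifolds by the zigzags in their double complex, and by equality in an inequality between the total Bott-Chern, Fr\"olicher and Betti numbers. We determine which zigzags and which numbers occur. For $n\geq 3$, every collection of zigzags in the three middle degrees that obeys the known symmetry and corner conditions is, apart from dots and squares, the whole double complex of a compact complex $n$-fold. The manifold can be taken simply connected when $n\geq 4$. This classifies the double complexes of compact complex $n$-folds, and those of page-$r$-$\del\delbar$-manifolds, up to dots, squares and diagonal translation of the summands. As a consequence, we replace the inequality by necessary and sufficient conditions on the amounts by which the total Bott-Chern and Fr\"olicher numbers exceed the total Betti number. We also show that the translations cannot be omitted in dimension three.}

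\section{Introduction}\label{section:intro}

Throughout, $X$ denotes a connected compact complex manifold of dimension $n$ and $A_X$ its double complex of smooth $\C$-valued forms. The following weakening of the $\del\delbar$-property is due to Popovici, Stelzig and Ugarte [13].

\begin{Def} Let $r\geq 0$. One calls $X$ a {\bf page-$r$-$\del\delbar$-manifold} if its Fr\"olicher spectral sequence satisfies $E_{r+1}=E_\infty$ and the Hodge filtration defines a pure Hodge structure of weight $k$ on $H^k_{dR}(X,\C)$ for every $k$.
\end{Def}

By [12] and [16], $A_X$ is a direct sum of squares and finitely many zigzags, with unique multiplicities. The length of a zigzag is its number of vertices, and zigzags of length one are called dots. We write $Z(X)$ for the sum of the zigzags of length at least two in $A_X$. Let $b(X)$, $h_{BC}(X)$ and $e_i(X)$ be the total dimensions of the de Rham cohomology, the Bott-Chern cohomology and the page $E_i$, and put
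\[
\beta(X):=h_{BC}(X)-b(X),\qquad \eps_i(X):=e_i(X)-b(X)\quad (i\geq 1).
\]
The main results of [13] (Theorem and Definition 1.2 and Theorem 1.3 there) extend work of Angella and Tomassini [2]. They give the inequality
\begin{equation}\label{eqn:PSU}
\beta(X)\geq \eps_1(X)+\dots+\eps_r(X)
\end{equation}
and the equivalence of three conditions: $X$ is a page-$r$-$\del\delbar$-manifold; all the zigzags in $Z(X)$ have even length at most $2r$; equality holds in (\ref{eqn:PSU}).

These statements come from the algebra of double complexes, and they leave open which of the algebraic possibilities belong to manifolds. The closest earlier results on that question are the following.

\begin{enumerate}
\item[(1)] Complex parallelisable nilmanifolds [13] and solvmanifolds [10] are page-$1$-$\del\delbar$, and Kasuya and Stelzig [11] found simply connected page-$1$-$\del\delbar$-threefolds that are not $\del\delbar$. Problem 5.5 of [13] asks for page-$r$-$\del\delbar$-manifolds that are not page-$(r-1)$-$\del\delbar$ when $r\geq 2$. It is recorded as open in the survey [18, \S 2.1].

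\item[(2)] Bigalke and Rollenske [5] constructed manifolds of dimension $4r-2$ with a nonzero differential $d_r$, and simply connected manifolds with $E_r\neq E_\infty$ are given in [11]. These results show that a long zigzag is present, without prescribing the other zigzags.

\item[(3)] Stelzig [17] determined the universal linear relations and congruences between Hodge, Betti and Chern numbers. The analogous question for zigzag multiplicities is [18, Question 2.9]; see also Chen [6]. For linear relations one may take formal differences of manifolds, so unwanted zigzags can be subtracted.
\end{enumerate}

Our aim is to prescribe all of $Z(X)$ on a single manifold, including which zigzags are absent.

\subsection{Overview of the results}

A zigzag is determined by its set of vertices in $\Z^2$. If its length is at least two, it occupies two consecutive total degrees.

\begin{Def}\label{Def:admissible} A {\bf configuration} is a finite direct sum of zigzags of length at least two. It is {\bf $n$-admissible} if:
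\begin{enumerate}
\item[(1)] its vertices lie in $[0,n]^2$ and differ from the corners $(0,0)$, $(n,0)$, $(0,n)$, $(n,n)$;
\item[(2)] its multiplicities are invariant under $(p,q)\mapsto(q,p)$ and under $(p,q)\mapsto(n-p,n-q)$.
\end{enumerate}
It is {\bf centred} if it lies in the total degrees $n-1$, $n$, $n+1$.
\end{Def}

It is known that $Z(X)$ is always $n$-admissible ([16, \S 4], [18, Theorem 2.8]). Each zigzag of a configuration $Z$ has exactly one centred translate by a multiple of $(1,1)$. We write $Z^{c}$ for the sum of these translates. Passing from $Z$ to $Z^c$ preserves the length and the type of every zigzag, as well as the value of $p-q$ at every vertex. It also preserves admissibility (Lemma \ref{Lem:centring}). Our main result is proved in section \ref{section:construction}.

\begin{The}\label{The:main} Let $n\geq 3$. For every centred $n$-admissible configuration $Z$, there is a compact complex $n$-fold $X$ with
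\[
Z(X)\cong Z.
\]
One can take $X$ of algebraic dimension at least $n-1$, and simply connected if $n\geq 4$.

Consequently, an arbitrary configuration $Z$ agrees, up to diagonal translation of its summands, with the configuration of a compact complex $n$-fold {\bf if and only if} $Z^c$ is $n$-admissible. The same holds for page-$r$-$\del\delbar$-manifolds and configurations of zigzags of even length at most $2r$.
\end{The}

The invariants in (\ref{eqn:PSU}) do not change when a zigzag is translated. Hence Theorem \ref{The:main} determines their exact range, as we show in section \ref{section:numerical}.

\begin{The}\label{The:numerical} Let $n\geq 3$ and let $\beta,\eps_1,\eps_2,\dots$ be integers. The following statements are equivalent.
\begin{enumerate}
\item[(1)] Some compact complex $n$-fold $X$ has $\beta(X)=\beta$ and $\eps_i(X)=\eps_i$ for all $i$.
\item[(2)] Every $\eps_i$ is divisible by $4$, one has $\eps_i=0$ for $i\geq n$, and
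\[
\eps_1\geq\eps_2\geq\dots\geq\eps_{n-1}\geq 0,\qquad \beta\geq\eps_1+\dots+\eps_{n-1}.
\]
\end{enumerate}
When they hold, one can moreover prescribe $b(X)$ to be any sufficiently large integer if $n$ is even, and any sufficiently large even integer if $n$ is odd. For $n\geq 4$, one can take $X$ simply connected.
\end{The}

The parity condition on $b(X)$ is forced by Poincar\'e duality. The simplest configurations already settle Problem 5.5 of [13] in every dimension.

\begin{Cor}\label{Cor:page} Let $r\geq 1$. An $n$-dimensional page-$r$-$\del\delbar$-manifold that is not page-$(r-1)$-$\del\delbar$ exists if and only if $n\geq\max\{3,r+1\}$.
\end{Cor}

One might hope to remove the word ``centred'' from the first sentence of Theorem \ref{The:main}. Proposition \ref{Prop:obstruction} shows that the resulting statement is false for $n=3$. We do not determine which non-centred configurations occur, nor the possible positions of the dots.

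Our manifolds are resolved quotients, by an involution, of principal elliptic bundles over projective $(n-1)$-folds $B$. All these bundles are pulled back from one bundle over a Kummer surface. The involution reduces the zigzags in the lower half of the double complex to a single cup product map $H^2(B)\otimes H^{n-2}(B)\to H^{n}(B)$. By Poincar\'e duality, this map is governed by the fundamental class of $B$ in an ambient variety, and we show in section \ref{section:base} that the relevant component of that class can be chosen freely up to a scalar.

Several ingredients come from elsewhere. Finite quotients are used to remove zigzags in [1] and [11]. Powers of an elliptic curve with complex multiplication, and iterated quotients of Borcea-Voisin type, are known sources of prescribed Hodge structures ([3], [7], [14]). Voisin [21] uses projective bundles with chosen Chern classes to build Hodge classes into a cohomology ring. The Dolbeault cohomology of principal torus bundles is described by H\"ofer [9] and Tanr\'e [19].

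\section{Double complexes, involutions and elliptic bundles}\label{section:tools}

Cohomology has complex coefficients unless others are shown. If an involution $\iota$ acts on a vector space or a double complex, the superscripts $+$ and $-$ denote its eigenspaces. A single integer superscript denotes the total degree.

\subsection{Preliminaries}

For a bounded double complex $A$, let $Z(A)$ be the sum of its zigzags of length at least two. A morphism of double complexes is an $E_1$-isomorphism if it induces isomorphisms in $\del$- and in $\delbar$-cohomology. We use three published facts.

\begin{enumerate}
\item[(F1)] An $E_1$-isomorphism of bounded double complexes preserves the multiplicity of every zigzag [16].
\item[(F2)] The blow-up of $X$ along a connected submanifold $C$ of codimension $k\geq2$ has the same zigzags as $A_X\oplus\bigoplus_{j=1}^{k-1}A_C[j]$, where $[j]$ is translation by $(j,j)$ [15]. In particular, a blow-up with K\"ahler centre does not change $Z(X)$.
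\item[(F3)] If a group $G$ acts properly discontinuously on a simply connected manifold, the fundamental group of the quotient is $G$ modulo the subgroup generated by the elements with a fixed point [4].
\end{enumerate}

\begin{Lem}\label{Lem:centring} If $n\geq 2$ and $Z$ is $n$-admissible, so is $Z^c$.
\end{Lem}

\noindent{\it Proof.} Centring commutes with the two symmetries. If a zigzag of $Z$ is moved upwards, its new vertices satisfy $p,q\geq 1$ and $p+q\leq n+1$. They therefore lie in $[0,n]^2$ and are not corners. The zigzags that are moved downwards are dual to these. \hfill$\Box$

\begin{Lem}\label{Lem:extract} Let $A$ be a bounded double complex and let $k\in\Z$. Consider the two maps
\begin{equation}\label{eqn:two-maps}
\del,\ \delbar\ :\ A^k\cap\ker\del\delbar\longrightarrow A^{k+1}/\del\delbar A^{k-1}.
\end{equation}
Divide the source by the intersection of their kernels, and replace the target by the sum of their images. The resulting double complex is isomorphic to the sum of the zigzags of $Z(A)$ that occupy the degrees $k$ and $k+1$.
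\end{Lem}

\noindent{\it Proof.} The construction commutes with direct sums, and it returns a zigzag occupying the degrees $k$ and $k+1$ unchanged. On every other zigzag both maps vanish. They vanish on a square too: the source is zero if its generator has degree $k$, the target is zero if its generator has degree $k-1$, and otherwise no arrow of the square starts in degree $k$. \hfill$\Box$

\subsection{Quotients by involutions}

Let $\iota$ be a holomorphic involution of a compact complex manifold $P$ whose fixed components have codimension at least two. We write $\widehat P$ for the blow-up of $P$ along $\Fix(\iota)$. The involution lifts to $\widehat P$, where its fixed locus is the exceptional divisor. Hence $\widehat P/\iota$ is a manifold. The next statement is a special case of the method of [11].

\begin{Lem}\label{Lem:quotient} If the components of $\Fix(\iota)$ are K\"ahler, then $Z(\widehat P/\iota)\cong Z(A_P^+)$.
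\end{Lem}

\noindent{\it Proof.} Near a fixed point, the map $\widehat P\to\widehat P/\iota$ squares one coordinate. So the invariant holomorphic forms upstairs are locally the pull-backs of the holomorphic forms downstairs. By Dolbeault's theorem and conjugation, $A_{\widehat P/\iota}\to A_{\widehat P}^+$ is an $E_1$-isomorphism.

Let $\tau:\widehat P\to P$ be the blow-up, let $\mathcal D_P$ be the double complex of currents on $P$, and put $C:=A_{\widehat P}/\tau^*A_P$. The composite $\tau_*\tau^*$ is the inclusion $A_P\subset\mathcal D_P$, which is an $E_1$-isomorphism. By the five lemma, $\tau_*$ and the projection define an equivariant $E_1$-isomorphism $A_{\widehat P}\to\mathcal D_P\oplus C$. Now (F1) and (F2) give $Z(C)=0$, hence $Z(C^+)=0$. Taking invariants, we get $Z(A_{\widehat P}^+)\cong Z(A_P^+)$. \hfill$\Box$

\vspace{2ex}

By a {\it pair} we mean a connected projective manifold with a holomorphic involution that has a fixed point and is not the identity. Abelian varieties will carry the involution $-1$. For pairs $(Y,\iota)$ and $(Y',\iota')$, put
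\[
Y*Y':=\widehat{Y\times Y'}/(\iota\times\iota').
\]
With the involution induced by $\iota\times 1$, this is again a pair.

\begin{Lem}\label{Lem:star} Let $Y$ and $Y'$ be pairs.
\begin{enumerate}
\item[(1)] One has $H(\widehat{Y\times Y'})=\big(H(Y)\otimes H(Y')\big)\oplus U$, where $\iota\times1$ and $1\times\iota'$ act trivially on $U$ and $H(Y)^-\cdot U=0$.
\item[(2)] Pull-back to $\widehat{Y\times Y'}$ identifies $H(Y*Y')^-$ with $H(Y)^-\otimes H(Y')^-$.
\item[(3)] If each of $Y$, $Y'$ is simply connected or an abelian variety, then $Y*Y'$ is simply connected.
\end{enumerate}
\end{Lem}

\noindent{\it Proof.} In the blow-up formula, the summand $U$ consists of Gysin images of classes on the exceptional divisor. Both involutions fix the centre pointwise and act linearly on its normal bundle, so they act trivially on the cohomology of that divisor. A class in $H(Y)^-$ restricts to zero on $\Fix(\iota)$, so it annihilates $U$ by the projection formula. This proves (1), and (2) follows by taking eigenspaces.

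In the situation of (3), every lift of $\iota\times\iota'$ to the universal cover of $Y\times Y'$ has a fixed point, since on the cover of an abelian factor it has the form $z\mapsto z_0-z$. It then also has a fixed point on the blow-up of that cover, which is the universal cover of $\widehat{Y\times Y'}$. The group generated by these lifts contains all deck transformations, so (F3) applies. \hfill$\Box$

\subsection{An elliptic bundle over a Kummer surface}

From now on, $T:=\C/\Z[i]$ and $S:=T*T$. Thus $S$ is the Kummer K3 surface of $T^2$. By Lemma \ref{Lem:star}, the space
\[
R:=H(S)^-=H^1(T)\otimes H^1(T)\subset H^2(S)
\]
has the basis $\sigma,\eta,\bar\eta,\bar\sigma$, where $\sigma:=dz_1\wedge dz_2$ and $\eta:=dz_1\wedge d\bar z_2$. This basis is defined over $\Q(i)$. Since $\eta\bar\eta=-\sigma\bar\sigma$, the class
\[
\nu:=\eta\bar\eta-\sigma\bar\sigma
\]
is nonzero. We have $R\cdot R=H^4(S)=\C\nu$, while $R\cdot H^2(S)^+\subset H^4(S)^-=0$. We represent $\sigma$ and $\eta$ by closed anti-invariant forms on $S$ of types $(2,0)$ and $(1,1)$, denoted by the same letters.

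Let $\Lambda\subset\C$ be the group of periods of $\sigma+\eta$ on $H_2(S,\Z)$. It is a finitely generated subgroup of $\Q(i)$, and it has rank two because $\sigma+\eta$ is not proportional to its conjugate. So it is a lattice.

\begin{Lem}\label{Lem:bundle} There is a holomorphic principal $\C/\Lambda$-bundle $P_S\to S$ with an involution $\iota$ lifting that of $S$ and a connection form $\theta$ of type $(1,0)$ such that
\[
\iota(x+t)=\iota(x)-t\quad(t\in\C/\Lambda),\qquad \iota^*\theta=-\theta,\qquad \del\theta=\sigma,\qquad\delbar\theta=\eta.
\]
\end{Lem}

\noindent{\it Proof.} As $H^1(S,\Oh)=0$, the sequence $0\to\Lambda\to\Oh\to\Oh/\Lambda\to0$ identifies the set of holomorphic principal bundles with the kernel of $H^2(S,\Lambda)\to H^2(S,\Oh)$. The class $\sigma+\eta$ lies in this kernel. Let $P_S$ be the bundle with this curvature class. Both $\iota^*P_S$ and the bundle obtained from $P_S$ by inverting the action have the class $-\sigma-\eta$. They are therefore isomorphic, which gives a lift $\iota$ with $\iota(x+t)=\iota(x)-t$. Its square is the translation by a holomorphic map $S\to\C/\Lambda$, and this map is constant as $S$ is simply connected. On the fibre over a fixed point, $\iota$ has the form $t\mapsto t_0-t$. Hence $\iota^2=1$.

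A partition of unity gives a connection form $\theta_0$ of type $(1,0)$. Then $d\theta_0-\sigma-\eta=d\alpha$ for a $1$-form $\alpha$ on $S$ with $\delbar\alpha^{0,1}=0$. Since $H^{0,1}(S)=0$, we may change $\alpha$ by an exact form so that it has type $(1,0)$. Put $\theta_1:=\theta_0-\alpha$ and $\theta:=(\theta_1-\iota^*\theta_1)/2$. \hfill$\Box$

\vspace{2ex}

Let $B$ be a pair with an equivariant morphism to $S$, and give $P:=P_S\times_SB$ the diagonal involution. We omit pull-backs from the notation. Consider the finite-dimensional double complex
\[
K:=H(B)\oplus\theta H(B)\oplus\bar\theta H(B)\oplus\theta\bar\theta H(B),
\]
whose differentials are the derivations that vanish on $H(B)$ and satisfy
\begin{equation}\label{eqn:K}
\del\theta=\sigma,\qquad\delbar\theta=\eta,\qquad\del\bar\theta=\bar\eta,\qquad\delbar\bar\theta=\bar\sigma.
\end{equation}
The operator $\del\delbar$ is zero on the first three summands, and $\del\delbar(\theta\bar\theta x)=\nu x$. The involution acts on $K$ through $H(B)$ and by $-1$ on $\theta$ and $\bar\theta$. Since we need odd zigzags as well as Dolbeault cohomology, we prove the comparison with $A_P$ in full.

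\begin{Lem}\label{Lem:model} One has $Z(A_P^+)\cong Z(K^+)$.
\end{Lem}

\noindent{\it Proof.} The forms on $P$ that are invariant under $\C/\Lambda$ make up the subcomplex
\[
\Kc=A_B\oplus\theta A_B\oplus\bar\theta A_B\oplus\theta\bar\theta A_B.
\]
By Cartan's formula, the antiholomorphic generator of the action is zero on $H_{\delbar}(P)$. So the representation of the compact torus $\C/\Lambda$ on this finite-dimensional space is holomorphic, hence trivial. Averaging and conjugation show that $\Kc\subset A_P$ is an $E_1$-isomorphism.

Choose an $\iota$-invariant K\"ahler metric on $B$. Let $\Hc$ be the space of harmonic forms and let $G$ be the image of $(\del\delbar)^*$. Hodge theory gives
\[
A_B=\Hc\oplus C,\qquad C=G\oplus\del G\oplus\delbar G\oplus\del\delbar G,
\]
where $C$ is a sum of squares. The subcomplex $\Kc':=A_B\oplus\theta A_B\oplus\bar\theta A_B\oplus\theta\bar\theta\Hc$ has quotient $\Kc/\Kc'\cong\theta\bar\theta C$. Hence $\Kc'\subset\Kc$ is an $E_1$-isomorphism.

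Let $\Kc''\subset\Kc'$ be the subcomplex generated by $C$, $\theta G$ and $\bar\theta G$. For $x\in G$,
\[
\del(\theta x)=-\theta\del x+\sigma x,\qquad \delbar(\theta x)=-\theta\delbar x+\eta x,\qquad
\del\delbar(\theta x)=\theta\del\delbar x-\delbar(\sigma x)+\del(\eta x),
\]
and similar formulae hold for $\bar\theta x$. They show that $\Kc''$ is a sum of squares and that it is a vector space complement of $\Hc\oplus\theta\Hc\oplus\bar\theta\Hc\oplus\theta\bar\theta\Hc$ in $\Kc'$. As $C$ contains all $\del$-exact and all $\delbar$-exact forms, the last formula also shows that $\Kc''$ contains $\theta\del\delbar G$ and $\bar\theta\del\delbar G$.

The product of a harmonic form with $\sigma$, $\eta$, $\bar\eta$ or $\bar\sigma$ is $\del$- and $\delbar$-closed. It therefore lies in $\Hc\oplus\del\delbar G$, and its harmonic part represents the cup product. Thus $\Kc'/\Kc''\cong K$. We have obtained $\iota$-equivariant $E_1$-isomorphisms $A_P\leftarrow\Kc'\to K$, and we apply (F1) to their invariant parts. \hfill$\Box$

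\section{Projective manifolds with prescribed cup products}\label{section:base}

Fix integers $m\geq2$ and $g\geq2$. Let $Y:=T^g*\dots*T^g$, with $m-1$ factors bracketed from the left. By Lemma \ref{Lem:star},
\begin{equation}\label{eqn:Y}
H^k(Y)^-=0\ \text{ for } k<m-1,\qquad N:=H^{m-1}(Y)^-=H^1(T^g)^{\otimes(m-1)},
\end{equation}
and $Y$ is simply connected if $m\geq3$. The Hodge components $N^{p,q}$, for $p,q\geq0$ and $p+q=m-1$, are defined over $\Q(i)$ and have dimension at least $g$.

\begin{Prop}\label{Prop:base} Let $\varphi:R\otimes N\otimes N\to\C$ be a linear form that is defined over $\Q$ and vanishes in all bidegrees other than $(m,m)$. There are a pair $B$ of dimension $m$, an equivariant morphism $B\to S$ and an embedding of Hodge structures $N\subset H^{m-1}(B)^-$ with the following properties.
\begin{enumerate}
\item[(1)] $H^k(B)^-=R\cdot H^{k-2}(B)^+$ for $k\leq m-2$, and $H^{m-1}(B)^-=R\cdot H^{m-3}(B)^+\oplus N$.
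\item[(2)] If $k\leq m-2$ and $x\in H^k(B)^+$ satisfies $\nu x=0$, then $R\cdot x=0$.
\item[(3)] The cup product map $R\otimes N\to H^{m+1}(B)^+/\nu H^{m-3}(B)^+$ has kernel
\[
\{\rho\in R\otimes N\ \mid\ \varphi(\rho\otimes y)=0\text{ for all }y\in N\}.
\]
\item[(4)] If $m\geq3$, then $B$ is simply connected and $H_2(B,\Z)\to H_2(S,\Z)$ is surjective.
\end{enumerate}
\end{Prop}

\noindent{\it Proof.} Put $W:=\widehat{S\times Y}\times Y$. The involutions of the three factors $S$, $Y$, $Y$ induce commuting involutions $\iota_0,\iota_1,\iota_2$ of $W$. The superscripts $\pm$ will refer to $\iota:=\iota_0\iota_1$. The quotient $W_0:=W/\iota=(S*Y)\times Y$ is a projective manifold, and we identify $H(W_0)$ with $H(W)^+$. Its dimension is
\[
w=2+2g(m-1)>2m.
\]
Put $c:=w-m$. Let $N_1$ and $N_2$ be the copies of $N$ in $H(W)$ that come from the two factors $Y$. We regard $\varphi$ as a form on $R\otimes N_1\otimes N_2\subset H^{2m}(W_0)$.

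\vspace{1ex}

\noindent{\it Step 1: an algebraic class representing $\varphi$.} We claim that there is a class $\gamma\in H^{2c}(W_0,\Q)$, represented by an algebraic cycle with rational coefficients, such that
\begin{equation}\label{eqn:gamma}
\iota_2^*\gamma=-\gamma,\qquad\int_{W_0}\gamma\,x=\varphi(x)\quad\text{for all }x\in R\otimes N_1\otimes N_2.
\end{equation}

The space $R\otimes N_1\otimes N_2$ is also a K\"unneth summand of $H^{2m}(T^w)$. Extend $\varphi$ by zero on the other summands. Its Poincar\'e dual is a rational class $\gamma'$ of type $(c,c)$ on $T^w$. The space $H^{1,1}(T^w)$ is defined over $\Q(i)$ and stable under conjugation, so it is defined over $\Q$. It is therefore spanned by divisor classes. As $H^{c,c}(T^w)$ is spanned by products of the classes $dz_j\wedge d\bar z_k$, the class $\gamma'$ is a rational combination of products of divisor classes.

The manifold $W_0$ arises from $T^w$ by a sequence of blow-ups and quotients. Choose a birational morphism $\tau$ from a projective manifold onto $T^w$ after which the rational maps to all the varieties in this sequence become morphisms. Let $f$ be the resulting morphism to $W_0$. The identifications in Lemma \ref{Lem:star}(2) are made by pull-back, so $f^*x=\tau^*x$ for $x\in R\otimes N_1\otimes N_2$. By the projection formula, the algebraic class $f_*\tau^*\gamma'$ satisfies the second condition in (\ref{eqn:gamma}). Since $\iota_2$ acts by $-1$ on $R\otimes N_1\otimes N_2$, its $\iota_2$-anti-invariant part satisfies both.

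\vspace{1ex}

\noindent{\it Step 2: a vector bundle.} Let $L$ be an ample line bundle on $W_0$ whose class $\ell$ is invariant under $\iota_0$, $\iota_1$ and $\iota_2$. On a projective manifold, the Chern character is an isomorphism from the rational Grothendieck group onto the rational Chow ring [8, Example 15.2.16]. So there are vector bundles $F_1,F_2$ on $W_0$ and an integer $a>0$ with $\ch F_1-\ch F_2=a\gamma$. Choose an exact sequence of vector bundles
\[
0\longrightarrow F_3\longrightarrow(L^{-t})^{\oplus s}\longrightarrow F_2\longrightarrow0,\qquad s\geq2,
\]
and then $t'$ so large that $F:=(F_1\oplus F_3)\otimes L^{t'}$ is ample. The bundle $F$ has rank $s$ and
\[
\ch F=(a\gamma+se^{-t\ell})\,e^{t'\ell}.
\]
Let $h_k$ be the $k$-th complete symmetric function of the Chern roots of $F$. By Newton's identities, $h_k$ is the sum of $(k-1)!\,\ch_kF$ and a polynomial in the $\ch_jF$ with $j<k$. Moreover, $\gamma^2=0$ because $2c>w$. Hence there are rational numbers $\lambda_j,\kappa_j$ with
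\begin{equation}\label{eqn:segre}
h_{c+j}=\lambda_j\ell^{c+j}+\kappa_j\gamma\ell^j\quad(j\geq0),\qquad\kappa_0=(c-1)!\,a\neq0.
\end{equation}

\vspace{1ex}

\noindent{\it Step 3: the manifold $B$.} Let $Q_0\to W_0$ be the bundle of one-dimensional quotients of $F$, and let $Q:=Q_0\times_{W_0}W$. The involution $\iota$ acts on $Q$ with quotient $Q_0$, and its fixed locus is a nonempty divisor. The class $\zeta:=c_1(\Oh(1))$ is ample on $Q_0$, hence on $Q$. The push-forward of $\zeta^{s-1+k}$ to $W$ is $h_k$.

Fix a very ample power of $\Oh(1)$ on $Q_0$. Let $B\subset Q$ be the common zero set of the pull-backs of $s-1+c$ general sections. The pulled-back linear system has no base points, so all the successive intersections are smooth by Bertini's theorem, and $\dim B=m$. By the Lefschetz hyperplane theorem, $B$ is connected, $\pi_1(B)\cong\pi_1(Q)$, the map $H_2(B,\Z)\to H_2(Q,\Z)$ is onto, and
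\begin{equation}\label{eqn:lefschetz}
H^k(Q)\cong H^k(B)\qquad\text{for }k\leq m-1.
\end{equation}
The manifold $B$ is $\iota$-stable. It meets the fixed divisor by ampleness and, being general, is not contained in it. So $B$ is a pair, and the projection $B\to S$ is equivariant. We embed $N$ in $H^{m-1}(B)^-$ as $N_1$. Each of the maps $Q\to W\to S\times Y\times Y$ is an isomorphism on $\pi_1$ and onto on $H_2(\,\cdot\,,\Z)$. This proves (4).

The fundamental class of $B$ is $\delta\zeta^{s-1+c}$ for some $\delta>0$. So (\ref{eqn:segre}) gives
\begin{equation}\label{eqn:integral}
\int_Bx\,\zeta^j=\delta\int_Wx\,(\lambda_j\ell^{c+j}+\kappa_j\gamma\ell^j)\qquad\text{for }x\in H^{2m-2j}(W),\ j\geq0.
\end{equation}

\vspace{1ex}

\noindent{\it Step 4: proof of (1) and (2).} Let $U\subset H(\widehat{S\times Y})$ be as in Lemma \ref{Lem:star}(1). Define two subspaces of $H(Q)$ by
\[
V:=\bigoplus_{j=0}^{s-1}H(Y\times Y)\,\zeta^j,\qquad
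J:=\big(H^2(S)^+\oplus H^4(S)\big)\cdot V\ \oplus\ \bigoplus_{j=0}^{s-1}\big(U\otimes H(Y)\big)\zeta^j.
\]
Then $H(Q)=V\oplus R\cdot V\oplus J$ and $R\cdot J=0$. In particular $\nu J=0$. By (\ref{eqn:Y}), the involution $\iota$ acts trivially on $V^k$ for $k\leq m-2$ and on $J^k$ for $k\leq m-1$, while $(V^{m-1})^-=N_1$. Together with (\ref{eqn:lefschetz}), this proves (1) and shows that
\begin{equation}\label{eqn:plus}
H^k(B)^+=V^k\oplus J^k\qquad\text{for }k\leq m-2.
\end{equation}

Let $\Phi$ be the fibre of $Q\to S$ over a point that is not fixed. It is a projective bundle over $Y\times Y$, and restriction is an isomorphism $V\to H(\Phi)$. The class $\nu$ is a nonzero multiple of the class of $\Phi$. Hence, for $k\leq m-2$, the bilinear form
\begin{equation}\label{eqn:form}
V^k\times V^k\longrightarrow\C,\qquad(v,v')\longmapsto\int_B\nu\,v\,v'\,\zeta^{m-2-k},
\end{equation}
is a nonzero multiple of $\int_\Phi v\,v'\,\zeta^{\dim\Phi-k}$. It is nondegenerate by the hard Lefschetz theorem on $\Phi$.

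Now let $x$ be as in (2), and let $v$ be its component in $V^k$ under (\ref{eqn:plus}). Then $\nu v=\nu x=0$ on $B$, so $v=0$. Thus $x\in J$ and $R\cdot x=0$.

\vspace{1ex}

\noindent{\it Step 5: proof of (3).} Let $\rho\in R\otimes N_1\subset H^{m+1}(W)$, let $j\geq0$ and let $y\in H^{m-1-2j}(W)$. We evaluate the two terms of (\ref{eqn:integral}) for $x=\rho y$.

The class $\rho\ell^{c+j}$ is anti-invariant under both $\iota_0$ and $\iota_1$, so it pairs only with the component of $y$ that has the same symmetry. That component lies in $R\otimes H(Y)^-\otimes H(Y)$, which vanishes in degrees below $m+1$. So the first term is zero.

The class $\rho\gamma\ell^j$ is anti-invariant under $\iota_2$, so it pairs only with the $\iota_2$-anti-invariant component $y_2$ of $y$. By (\ref{eqn:Y}), we have $y_2=0$ if $j\geq1$, and $y_2\in N_2$ if $j=0$. Since $W\to W_0$ has degree two, (\ref{eqn:gamma}) yields
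\begin{equation}\label{eqn:triple}
\int_B\rho\,y\,\zeta^j=
\begin{cases}
2\delta\kappa_0\,\varphi(\rho\otimes y_2)&\text{if }j=0,\\
0&\text{if }j\geq1.
\end{cases}
\end{equation}
The classes $y\zeta^j$ span $H^{m-1}(B)$ by (\ref{eqn:lefschetz}). By Poincar\'e duality on $B$, it follows that $\rho|_B=0$ if and only if $\varphi(\rho\otimes N_2)=0$.

It remains to see that $\rho|_B\in\nu H^{m-3}(B)^+$ forces $\rho|_B=0$. In this case, (\ref{eqn:plus}) gives $\rho|_B=\nu v$ with $v\in V^{m-3}$. For every $v'\in V^{m-3}$, the second case of (\ref{eqn:triple}) gives
\[
\int_B\nu\,v\,v'\,\zeta=\int_B\rho\,v'\,\zeta=0.
\]
As (\ref{eqn:form}) is nondegenerate, $v=0$. \hfill$\Box$

\section{Construction of manifolds with prescribed zigzags}\label{section:construction}

We now encode a configuration in a form $\varphi$ and compute the zigzags of the resulting elliptic bundle.

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:main}.} Let $Z$ be centred and $n$-admissible, and put $m:=n-1$. Let
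\[
D=D^m\oplus D^{m+1}
\]
be the sum of the zigzags of $Z$ that occupy the degrees $m$ and $m+1$. The other zigzags of $Z$ are the duals of these. Since $D$ has no dots,
\begin{equation}\label{eqn:nodots}
D^m\cap\ker\del\cap\ker\delbar=0,\qquad D^{m+1}=\del D^m+\delbar D^m.
\end{equation}

\vspace{1ex}

\noindent{\it Step 1: the form $\varphi$.} Choose a basis of $D$ with one vector for each vertex of each zigzag, such that every arrow sends a basis vector to a basis vector. By the symmetry $(p,q)\mapsto(q,p)$, there is an involution of this basis that swaps the two degrees and exchanges $\del$ with $\delbar$. Extend it antilinearly to a conjugation of $D$. The conjugation-invariant elements in the $\Q(i)$-span of the basis form a rational structure on $D$. For each of $D$, $N$ and $R$, the bigrading is then defined over $\Q(i)$. A linear map between such spaces is defined over $\Q$ exactly when it is defined over $\Q(i)$ and commutes with conjugation.

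Take $g\geq\max\{2,\dim D\}$ in section \ref{section:base}. For $p+q=m$ with $1\leq p\leq m$, choose a surjection $u:\theta N^{p-1,q}\to D^{p,q}$ defined over $\Q(i)$. Setting $u(\bar\theta\bar x):=\overline{u(\theta x)}$, we obtain a map of bigraded spaces
\[
u:\theta N\oplus\bar\theta N\longrightarrow D^m.
\]
It is surjective, because $D^{0,m}$ is conjugate to $D^{m,0}$. Define $\mu:R\otimes N\to D^{m+1}$ by
\begin{equation}\label{eqn:mu}
\begin{aligned}
\mu(\sigma\otimes x)&:=\del u(\theta x),&\qquad\mu(\eta\otimes x)&:=\delbar u(\theta x),\\
\mu(\bar\eta\otimes x)&:=\del u(\bar\theta x),&\qquad\mu(\bar\sigma\otimes x)&:=\delbar u(\bar\theta x).
\end{aligned}
\end{equation}
This map preserves bidegrees, is defined over $\Q(i)$ and commutes with conjugation. It is surjective by (\ref{eqn:nodots}).

The corner condition says that the bidegrees $(p,q)$ of $D^{m+1}$ satisfy $1\leq p,q\leq m$. For these, $\dim N^{m-p,m-q}\geq g\geq\dim D^{p,q}$. So we can choose injections
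\[
D^{p,q}\hookrightarrow(N^{m-p,m-q})^*.
\]
We take them over $\Q(i)$ for $p<q$, over $\Q$ for $p=q$, and we use the conjugate maps for $p>q$. Together they define a rational pairing $\langle\,\cdot\,,\cdot\,\rangle:D^{m+1}\otimes N\to\C$, supported in bidegree $(m,m)$, with no kernel on the left. The form
\[
\varphi(\rho\otimes y):=\langle\mu(\rho),y\rangle
\]
satisfies the hypotheses of Proposition \ref{Prop:base}, and the kernel described in part (3) of that proposition is $\ker\mu$.

\vspace{1ex}

\noindent{\it Step 2: the manifold $X$.} Let $B$ be given by Proposition \ref{Prop:base}, and let $P:=P_S\times_SB$. The involution of $P$ has four fixed points on each fibre over the fixed locus of $B$. Its fixed locus is thus a finite unramified cover of that of $B$, so it is nonempty, projective and of codimension at least two. Put
\[
X:=\widehat P/\iota.
\]
This is a connected compact complex $n$-fold. It maps onto the projective variety $B/\iota$, so its algebraic dimension is at least $n-1$. Lemmas \ref{Lem:quotient} and \ref{Lem:model} give $Z(X)\cong Z(K^+)$.

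Suppose that $n\geq4$. By Proposition \ref{Prop:base}(4), $B$ is simply connected and $\pi_2(B)=H_2(B,\Z)$ maps onto $H_2(S,\Z)$. The boundary map $\pi_2(B)\to\pi_1(\C/\Lambda)=\Lambda$ of the bundle $P$ is, up to sign, the period map of $\sigma+\eta$. It is onto by the definition of $\Lambda$. Hence $P$ and $\widehat P$ are simply connected, and so is $X$ by (F3).

\vspace{1ex}

\noindent{\it Step 3: the zigzags of $X$.} We apply Lemma \ref{Lem:extract} to $K^+$ in a degree $k\leq m$. The source of the maps (\ref{eqn:two-maps}) is
\[
H^k(B)^+\ \oplus\ \theta H^{k-1}(B)^-\ \oplus\ \bar\theta H^{k-1}(B)^-\ \oplus\ \theta\bar\theta\,\{x\in H^{k-2}(B)^+\mid\nu x=0\},
\]
and their target is $(K^+)^{k+1}/\nu H^{k-3}(B)^+$. Both maps vanish on the first summand. They vanish on the last one by Proposition \ref{Prop:base}(2). They also vanish on $\theta R\cdot H^{k-3}(B)^+$ and on $\bar\theta R\cdot H^{k-3}(B)^+$, because $R\cdot R=\C\nu$.

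For $k<m$, these spaces span the source by Proposition \ref{Prop:base}(1). So no zigzag of $Z(X)$ occupies the degrees $k$ and $k+1$.

For $k=m$, only the summand $\theta N\oplus\bar\theta N$ is left. By (\ref{eqn:K}), the sum of the images of the two maps is the image of $R\otimes N$ in $H^{m+1}(B)^+/\nu H^{m-3}(B)^+$. Proposition \ref{Prop:base}(3) identifies this image with
\[
(R\otimes N)/\ker\mu\cong D^{m+1}.
\]
Comparing (\ref{eqn:K}) with (\ref{eqn:mu}), we see that the two maps become $\del\circ u$ and $\delbar\circ u$. The intersection of their kernels is $\ker u$, by (\ref{eqn:nodots}). As $u$ is onto, the double complex produced by Lemma \ref{Lem:extract} is $D$.

Thus $Z(X)$ and $Z$ have the same zigzags in the degrees $k,k+1$ for every $k\leq n-1$. Both configurations are invariant under duality, so $Z(X)\cong Z$.

The second paragraph of the theorem follows from this, from the admissibility of $Z(X)$ together with Lemma \ref{Lem:centring}, and from the characterisation of page-$r$-$\del\delbar$-manifolds by zigzags in [13]. \hfill$\Box$

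\section{Numerical consequences and a counterexample}\label{section:numerical}

\subsection{The range of the total invariants}

Let $z_l(X)$ be the number of zigzags of length $l$ in $A_X$.

\begin{Cor}\label{Cor:lengths} Let $n\geq3$. A sequence $(z_l)_{l\geq2}$ of non-negative integers equals $(z_l(X))_{l\geq2}$ for some compact complex $n$-fold $X$ if and only if
\[
z_l=0\ \text{ for }l\geq2n,\qquad 4\mid z_l\ \text{ for even }l,\qquad 2\mid z_l\ \text{ for odd }l.
\]
For $n\geq4$, one can take $X$ simply connected.
\end{Cor}

\noindent{\it Proof.} By Theorem \ref{The:main}, the sequences that occur are those of the centred $n$-admissible configurations. Such a configuration consists of a collection of subpaths of
\[
(0,n-1)\to(1,n-1)\leftarrow(1,n-2)\to\ \cdots\ \to(n-1,1)\leftarrow(n-1,0)
\]
that is invariant under reversal of this path, together with the dual collection. The path has $2n-1$ vertices. A subpath of even length is never its own reverse, so it comes in an orbit of four zigzags. A subpath of odd length comes in an orbit of two or four, and for each odd length up to $2n-1$ there is a subpath that is its own reverse. \hfill$\Box$

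\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:numerical}.} We use the contributions of the individual zigzags computed in the proof of [13, Theorem 3.2]. An odd zigzag contributes $1$ to $b$ and to every $e_i$. Two conjugate zigzags of length $2j$ contribute together $2$ to $e_i$ for $i\leq j$, and nothing to $b$ or to the later pages. The contribution to $2h_{BC}=h_{BC}+h_A$, where $h_A$ is the total Aeppli number, is $2$ for a dot and $l$ for a zigzag of length $l\geq2$. Therefore
\[
\eps_i(X)=\sum_{j\geq i}z_{2j}(X),\qquad
\beta(X)=\sum_{i\geq1}\eps_i(X)+\sum_{j\geq1}\frac{2j-1}{2}\,z_{2j+1}(X).
\]
With Corollary \ref{Cor:lengths}, this shows that (1) implies (2). Conversely, given (2), apply Corollary \ref{Cor:lengths} to
\[
z_{2j}:=\eps_j-\eps_{j+1},\qquad z_3:=2(\beta-\eps_1-\dots-\eps_{n-1}),\qquad z_5=z_7=\dots:=0.
\]

It remains to adjust $b(X)$. Blowing up a point raises it by $n-1$. Blowing up a point, and then a line in the exceptional divisor, raises it by $(n-1)+2(n-2)=3n-5$. Neither operation changes $Z(X)$ or $\pi_1(X)$. The greatest common divisor of $n-1$ and $3n-5$ is $1$ for even $n$ and $2$ for odd $n$. For odd $n$, the number $b(X)$ is even, as the intersection form in degree $n$ is skew-symmetric. So repeating the two operations gives all the asserted values. \hfill$\Box$

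\vspace{2ex}

\noindent{\it Proof of Corollary \ref{Cor:page}.} Such a manifold has $z_{2r}\neq0$. The Fr\"olicher spectral sequence of a curve or a surface degenerates at $E_1$, so $n\geq3$, and Corollary \ref{Cor:lengths} gives $r\leq n-1$. Conversely, for $n\geq\max\{3,r+1\}$, realise the sequence whose only nonzero term is $z_{2r}=4$. \hfill$\Box$

\subsection{An admissible configuration that does not occur}

For $n=3$, Theorem \ref{The:main} realises every admissible configuration that avoids the total degrees $1$ and $5$. In these two degrees there are further constraints.

\begin{Prop}\label{Prop:obstruction} Let $X$ be a compact complex threefold in which the zigzag $(1,0)\to(2,0)$ has multiplicity at least $4$. Then the zigzag $(0,1)\to(1,1)\leftarrow(1,0)$ has multiplicity at most $5$. In particular, not every $3$-admissible configuration is of the form $Z(X)$.
\end{Prop}

\noindent{\it Proof.} The hypothesis gives $h^{1,0}_{\delbar}(X)\geq4$. By the corner condition, the only zigzags contributing to $H^1_{dR}$ are the second zigzag of the statement and the dots at $(1,0)$ and $(0,1)$. The multiplicity to be bounded is therefore $b_1(X)-2h^{1,0}_{BC}(X)$, where $h^{1,0}_{BC}$ counts closed holomorphic $1$-forms.

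These numbers are bimeromorphic invariants. So we may assume that the algebraic reduction of $X$ is a holomorphic map $f:X\to\Sigma$ with connected fibres onto a projective manifold, inducing an isomorphism of the fields of meromorphic functions [20, \S 3]. Let $\Phi$ be a general fibre, and let $\mathcal E$ be $\Omega^1_{X/\Sigma}$ modulo torsion. By Grauert's theorems, $f_*\mathcal E$ is coherent of rank $h^{1,0}(\Phi)$. As $\Sigma$ is projective, it has that many meromorphic sections that are independent over the function field of $\Sigma$. They are meromorphic sections of $\mathcal E$, independent over the function field of $X$. By Cramer's rule, their number is at most the rank of $\mathcal E$. Thus $h^{1,0}(\Phi)\leq\dim\Phi$. This excludes $\Phi=X$. So $\dim\Phi\leq2$, and in these dimensions
\[
b_1(\Phi)\leq2h^{1,0}(\Phi)+1\leq5.
\]

Let $\Sigma^\circ$ be a dense Zariski open set over which $f$ is a submersion, and let $X^\circ$ be its preimage. A class in $H^1(X)$ that vanishes on $\Phi$ agrees on $X^\circ$ with the pull-back of some $\alpha\in H^1(\Sigma^\circ)$. Consider a small loop around a divisor in $\Sigma\setminus\Sigma^\circ$. A positive multiple of it is homologous to the image of the boundary of a disc in $X$, centred over a general point of that divisor. Hence $\alpha$ vanishes on all such loops and extends to $\Sigma$. Since $H^1(X)\to H^1(X^\circ)$ is injective, we get
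\[
b_1(X)\leq b_1(\Sigma)+b_1(\Phi)\leq2h^{1,0}(\Sigma)+5\leq2h^{1,0}_{BC}(X)+5.
\]

For the last assertion, take four copies of the first zigzag and six of the second, and complete them under the two symmetries. \hfill$\Box$

\vspace{2ex}

This counterexample uses an odd zigzag and the theory of surfaces. It leaves the following questions unanswered.

\begin{Prob} Is every $n$-admissible configuration of even zigzags, for $n\geq3$, equal to $Z(X)$ for some $X$ without any translation? For $n\geq4$, does every $n$-admissible configuration that avoids the total degrees $1$ and $2n-1$ occur?
\end{Prob}

\vspace{2ex}

\noindent{\bf References.}

\begin{enumerate}
\item[{[1]}] D. Angella, T. Suwa, N. Tardini and A. Tomassini, {\it Note on Dolbeault cohomology and Hodge structures up to bimeromorphisms}, Complex Manifolds {\bf 7} (2020), 194--214.

\item[{[2]}] D. Angella and A. Tomassini, {\it On the $\del\delbar$-Lemma and Bott-Chern cohomology}, Invent. Math. {\bf 192} (2013), 71--81.

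\item[{[3]}] D. Arapura, {\it Geometric Hodge structures with prescribed Hodge numbers}, arXiv:1406.2142.

\item[{[4]}] M. A. Armstrong, {\it The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299--301.

\item[{[5]}] L. Bigalke and S. Rollenske, {\it The Fr\"olicher spectral sequence can be arbitrarily non degenerate}, arXiv:0709.0481.

\item[{[6]}] V. Chen, {\it Computation of the multiplicities of zigzags}, arXiv:2603.20543.

\item[{[7]}] S. Cynk and K. Hulek, {\it Higher-dimensional modular Calabi-Yau manifolds}, Canad. Math. Bull. {\bf 50} (2007), 486--503.

\item[{[8]}] W. Fulton, {\it Intersection Theory}, second edition, Springer, 1998.

\item[{[9]}] T. H\"ofer, {\it Remarks on torus principal bundles}, J. Math. Kyoto Univ. {\bf 33} (1993), 227--259.

\item[{[10]}] H. Kasuya and J. Stelzig, {\it Fr\"olicher spectral sequence and Hodge structures on the cohomology of complex parallelisable manifolds}, Transform. Groups (2023).

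\item[{[11]}] H. Kasuya and J. Stelzig, {\it Complex non-K\"ahler manifolds that are cohomologically close to, or far from, being K\"ahler}, arXiv:2303.03641.

\item[{[12]}] M. Khovanov and Y. Qi, {\it A faithful braid group action on the stable category of tricomplexes}, SIGMA {\bf 16} (2020), Paper No. 019.

\item[{[13]}] D. Popovici, J. Stelzig and L. Ugarte, {\it Higher-Page Hodge Theory of Compact Complex Manifolds}, arXiv:2001.02313.

\item[{[14]}] S. Schreieder, {\it On the construction problem for Hodge numbers}, Geom. Topol. {\bf 19} (2015), 295--342.

\item[{[15]}] J. Stelzig, {\it The Double Complex of a Blow-up}, Int. Math. Res. Not. IMRN 2021, no. 14, 10731--10744.

\item[{[16]}] J. Stelzig, {\it On the Structure of Double Complexes}, J. Lond. Math. Soc. {\bf 104} (2021), 956--988.

\item[{[17]}] J. Stelzig, {\it On linear combinations of cohomological invariants of compact complex manifolds}, arXiv:2103.08419.

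\item[{[18]}] J. Stelzig, {\it Differential forms and invariants of complex manifolds}, arXiv:2503.05983.

\item[{[19]}] D. Tanr\'e, {\it Mod\`ele de Dolbeault et fibr\'e holomorphe}, J. Pure Appl. Algebra {\bf 91} (1994), 333--345.

\item[{[20]}] K. Ueno, {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. {\bf 439}, Springer, 1975.

\item[{[21]}] C. Voisin, {\it Hodge structures on cohomology algebras and geometry}, arXiv:math/0703523.
\end{enumerate}

\end{document}
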